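\documentclass[10pt]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Acal}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title[Finite cores and periodic optimization]{Finite Cores and the Failure of
Typical Periodic Optimization for Beta-Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A map has typical periodic optimization if, for an open dense set of H\"older
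functions, the largest ergodic average is attained only on a periodic orbit.
Hao, Huang, Jenkinson, and Li proved this for \(x\mapsto\beta x\bmod1\) when
\(\beta\) lies in a residual set of full Lebesgue measure.  We show that it
does not hold for every base: it fails for uncountably many \(\beta\) in each
interval.  For an explicit base \(\beta=1.835\ldots\), every function close to
the identity in the Lipschitz norm is maximized only by a Sturmian measure.

We also prove that failure forces the orbit closure of the expansion of \(1\)
to be minimal, uniquely ergodic, and of zero entropy.  Hence the exceptional
bases form a dense set of Hausdorff dimension zero.  Both proofs carry the
finite-core method of Hedges to zero temperature.
\end{abstract}

\keywords{Ergodic optimization, beta-transformations, coded shifts, Sturmian
measures}
\subjclass[2020]{Primary 37A44; Secondary 37B10, 37D35, 37E05}

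\maketitle

\section{Introduction}

Ergodic optimization studies the invariant measures that maximize the integral
of a given function.  Hunt and Ott \cite{HuntOtt} and Yuan and Hunt
\cite{YuanHunt} conjectured that, for a chaotic system and a typical regular
function, the maximizing measure sits on a periodic orbit.  Contreras
\cite{Contreras} proved this for open expanding maps and Lipschitz functions,
and Huang, Lian, Ma, Xu, and Zhang \cite{HLMXZ} treated uniformly hyperbolic
systems.  See \cite{HKL,JLS,HHJLstable} for recent work on prevalence, on
weaker regularity, and on joint perturbations of the map and the function.

The \(\beta\)-transformations are the simplest expanding maps outside the scope
of these theorems.  Hao, Huang, Jenkinson, and Li \cite{HHJLbeta,HHJLjoint}
proved the conjecture for them when the orbit of \(1\) is finite or its closure
is not minimal.  This covers a residual set of bases of full Lebesgue measure,
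and to our knowledge the conjecture has been open for the remaining bases.  Our
first result disproves it on a dense set of bases.  Our second proves it
outside a set of Hausdorff dimension zero.

\subsection{Beta-transformations and their finite cores}

Fix \(\beta>1\), and let \(T_\beta x=\beta x\bmod1\) on \([0,1]\).  Let
\(a=a_0a_1\cdots\) be the quasi-greedy expansion of \(1\) in base \(\beta\).
With \(\sigma\) the left shift and \(\leq\) the lexicographic order, the
\(\beta\)-shift and its coding map are
\[
 X=\{x\in\{0,\ldots,a_0\}^{\mathbb N_0}:\sigma^nx\leq a\text{ for all }n\geq0\},
 \qquad
 \pi(x)=\sum_{j\geq0}x_j\beta^{-j-1}.
\]
Write \(Z_\beta\subset X\) for the orbit closure of \(a\), and \(\M\) for the
invariant Borel probability measures on \(X\).  If \(a\) is not periodic, then
\(\pi\) identifies \(\M\) with the invariant probabilities of \(T_\beta\).  For
the countably many \(\beta\) with \(a\) periodic, \(\M\) also contains the
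measure on the orbit of \(a\).  We keep that measure, which amounts to using the
left-continuous version of \(T_\beta\).

For \(0<\gamma\leq1\), let \(C^\gamma\) be the Banach space of
\(\gamma\)-H\"older functions on \([0,1]\), with seminorm \(|\cdot|_\gamma\) and
norm \(\|\cdot\|=\|\cdot\|_\infty+|\cdot|_\gamma\).  Thus \(\gamma=1\) means
Lipschitz.  We identify \(\varphi\) with \(\varphi\circ\pi\), put
\[
 Q(\varphi)=\max_{\nu\in\M}\int\varphi\,d\nu,
\]
and call a measure \emph{maximizing} if it attains \(Q(\varphi)\).  We say that
\(T_\beta\) has \emph{typical periodic optimization} (TPO) in \(C^\gamma\) if
every function in some open dense subset of \(C^\gamma\) has a unique
maximizing measure and this measure is carried by a periodic orbit.

The \(\beta\)-shift is coded by the generators
\[
 \G=\{a_0\cdots a_{n-1}b:n\geq0,\ 0\leq b<a_n\}.
\]
Those of length at most \(m\) generate a subshift of finite type \(X_m\), the
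\(m\)-th \emph{finite core}.

We now describe the bases at which TPO fails.  Call a word \(B\) of length
\(p\geq1\) over the nonnegative integers \emph{dominant} if its first digit is
nonzero and each proper nonempty suffix is strictly smaller than the prefix of
the same length.  For irrational \(\omega\in(0,1)\), define a Sturmian sequence
\(s\) and a substitution \(\tau\) by
\begin{equation}\label{eq:construction}
 s_n=\lceil(n+1)\omega\rceil-\lceil n\omega\rceil\quad(n\geq0),
 \qquad \tau(1)=B,\qquad\tau(0)=0^p.
\end{equation}
We will see that \(\tau(s)\) is the expansion of \(1\) in a unique base
\(\beta(B,\omega)\).

\begin{theorem}[Robust aperiodic optimization]\label{thm:failure}
Let \(B\) be dominant, let \(\omega\in(0,1)\) be irrational, and put
\(\beta=\beta(B,\omega)\).  Then \(Z_\beta\) is infinite, minimal, and uniquely
ergodic.  For every \(\gamma\in(0,1]\), its invariant measure is the unique
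maximizing measure of every function in a nonempty open subset of
\(C^\gamma\).  In particular, \(T_\beta\) does not have TPO in \(C^\gamma\).
\end{theorem}

The approach comes from Hedges \cite{Hedges}, who refines an argument of Burr,
Das, Wolf, and Yang \cite{BDWY}.  He determines the limit of the finite-core
pressures of a coded shift by inducing on generator boundaries and subtracting
a reference level times the generator length.  He also gives examples in which
the finite cores approach the pressure, while the only equilibrium state is
residual, meaning that it gives no mass to concatenations of generators.

We use the same normalization without the entropy term.  For \(B=1\), the digit
sum of a generator of length \(n\), minus \(n\omega\), is \(-\{n\omega\}\),
where braces denote the fractional part.  These weights are negative with
supremum zero.  So the finite cores approach the largest digit frequency
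\(\omega\), but only the residual Sturmian measure attains it.  The bases
\(\beta(1,\omega)\) were studied by Chi and Kwon \cite{ChiKwon}, and extremal
digit frequencies by Boyland, de Carvalho, and Hall \cite{BdCH}.  The new point
is that this tie survives perturbation.  On a Sturmian shift every H\"older
function is an affine function of the digits, so a small perturbation can
recover only a small fraction of what a finite core loses.

Huang, Jenkinson, Xu, and Zhang \cite{HJXZ} earlier constructed a shift space
in which periodic measures are dense and TPO fails.
Theorem~\ref{thm:failure} shows that this happens among the
\(\beta\)-transformations themselves.  Our second result limits where it can
happen.

\begin{theorem}[The only obstruction]\label{thm:obstruction}
Let \(\beta>1\) and \(\gamma\in(0,1]\), and suppose that \(T_\beta\) does not
have TPO in \(C^\gamma\).  Then:
\begin{enumerate}
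\item \(Z_\beta\) is infinite, minimal, and uniquely ergodic, and its invariant
measure \(\mu\) is the unique maximizing measure throughout a nonempty open
subset of \(C^\gamma\);
\item for each word \(w\), the number of occurrences of \(w\) in
\(a_0\cdots a_{n-1}\) is \(n\mu[w]+O(1)\);
\item \(Z_\beta\) has zero topological entropy.
\end{enumerate}
\end{theorem}

That \(Z_\beta\) must be infinite and minimal is the theorem of
\cite{HHJLbeta}.  We recover it through a Baire argument over a countable
family of subsystems, an idea from \cite{HJXZ}.  The other conclusions are new.
They are a real restriction, since every infinite minimal subshift is
\(Z_\beta\) for some \(\beta\): take \(a\) to be its largest point.
Conclusion~(3) is in the spirit of Morris's theorem for subshifts of finite
type \cite{MorrisEntropy}, and we prove it by inducing on generator boundaries.

\subsection{Exceptional bases and consequences}

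Together the two theorems give the size of the exceptional set.

\begin{corollary}[Size of the exceptional set]\label{cor:size}
Every open subinterval of \((1,\infty)\) contains uncountably many \(\beta\)
for which TPO fails in every \(C^\gamma\).  The set of \(\beta\) for which TPO
fails in some \(C^\gamma\) has Hausdorff dimension zero.
\end{corollary}

Under a mild arithmetic condition, the open set in Theorem~\ref{thm:failure}
can be centered at the identity function.

\begin{corollary}[Perturbations of the identity]\label{cor:identity}
Let \(\omega\in(0,1)\) be irrational with \(k^{-1}\log\{k\omega\}\to0\), and
put \(\beta=\beta(1,\omega)\).  For every \(\gamma\in(0,1]\) there is
\(\eps>0\) such that the Sturmian measure on \(Z_\beta\) is the unique
maximizing measure of every \(\varphi\) with
\(|\varphi-\mathrm{id}|_\gamma<\eps\).
\end{corollary}

Every irrational \(\omega\) that is not a Liouville number qualifies.  For
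\(\omega=(\sqrt5-1)/2\) we get \(a=11011010110110\cdots\) and
\(\beta=1.835\ldots\).  Taking \(\gamma=1\) shows that TPO also fails at these
bases for smooth and for real analytic functions.  We do not obtain an exact
description of the exceptional set.

Section~\ref{sec:prelim} collects facts about \(\beta\)-shifts and a criterion
for a measure to be stably maximizing.  The two theorems are proved in
Section~\ref{sec:cores}, and the corollaries in Section~\ref{sec:consequences}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Beta-shifts and symbolic notation}

We write \(x_{[i,j)}=x_i\cdots x_{j-1}\), \([w]\) for the cylinder of \(w\), and
\(S_n\varphi=\sum_{j<n}\varphi\circ\sigma^j\).  By Parry's theorem
\cite{Parry}, the map \(\beta\mapsto a\) is an increasing bijection from
\((1,\infty)\) onto the sequences of nonnegative integers that have infinitely
many nonzero terms and satisfy \(\sigma^na\leq a\) for all \(n\).  The map
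\(\pi\) sends \(X\) continuously onto \([0,1]\) and satisfies
\[
 \beta\pi(x)=x_0+\pi(\sigma x),\qquad
 \pi^{-1}(0)=\{0^\infty\},\qquad \pi^{-1}(1)=\{a\}.
\]

Fix \(\gamma\), put \(\theta=\beta^{-\gamma}\), and give \(X\) the metric
\(d(x,y)=\theta^{\min\{j:x_j\neq y_j\}}\).  Let \(\Lip\) denote the Lipschitz
constant for \(d\).  Since \(|\pi x-\pi y|^\gamma\leq d(x,y)\), we have
\(\Lip(\varphi)\leq|\varphi|_\gamma\) for \(\varphi\in C^\gamma\).

Each nonempty suffix of a generator is strictly smaller than the prefix of
\(a\) of the same length.  Hence, if \(w\) is a concatenation of generators,
then \(wy\in X\) for all \(y\in X\).  Reading from the left, every word of
\(X\) is a concatenation of generators followed by a prefix of \(a\), either
part possibly empty.  The finite core \(X_m\) consists of the sequences whose
blocks of length \(m\) are all smaller than \(a_{[0,m)}\).  Equivalently, it
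consists of the points of \(X\) that omit the word \(a_{[0,m)}\).  Let
\(Q_m(\varphi)\) be the largest integral of \(\varphi\) over the invariant
probabilities on \(X_m\).

The first part of the next lemma is a zero-temperature form of finite-core
exhaustion.  The second is Morris's subordination argument \cite{MorrisSub}.

\begin{lemma}[Finite cores exhaust the maximum]\label{lem:exhaustion}
Let \(\varphi\) be Lipschitz on \(X\), and put \(K=2\Lip(\varphi)/(1-\theta)\).
Then \(S_n\varphi\leq nQ_n(\varphi)+K\) on \(X\), and
\(Q_n(\varphi)\to Q(\varphi)\).  If \(\mu\) is maximizing, then
\[
 |S_n\varphi-nQ(\varphi)|\leq K\quad\text{on the support of }\mu,
\]
and so every invariant measure on that support is maximizing.
\end{lemma}

\begin{proof}
Write \(x_{[0,n)}\) as a concatenation of generators followed by a prefix of
\(a\).  If this prefix is nonempty, lower its last nonzero digit by one.  Since
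\(0\in\G\), the resulting word \(w\) is a concatenation of generators, and
\(w^\infty\in X_n\).  At most one of the first \(n\) digits has changed, so
\[
 S_n\varphi(x)\leq S_n\varphi(w^\infty)+K\leq nQ_n(\varphi)+K.
\]
Integration gives \(Q_n\leq Q\leq Q_n+K/n\).

Now normalize \(Q(\varphi)=0\) and put \(H=\sup_{n\geq0}S_n\varphi\), so that
\(0\leq H\leq K\).  The function \(H-H\circ\sigma-\varphi\) is nonnegative with
\(\mu\)-integral zero.  Thus \(S_n\varphi=H-H\circ\sigma^n\geq-K\) almost
everywhere, and by continuity \(S_n\varphi\geq-K\) on the support of \(\mu\).
\end{proof}

\subsection{H\"older functions and locking}

For a subshift \(Y\subset X\) and \(\nu\in\M\), put
\[
 \rho_Y(t)=\dist(t,\pi Y)^\gamma,
 \qquad
 \delta_Y(\nu)=\int d(x,Y)\,d\nu(x).
\]
Then \(\rho_Y\in C^\gamma\) and \(\|\rho_Y\|\leq2\).

\begin{lemma}[Comparison of metrics]\label{lem:metrics}
Let \(Y\subset X\) be a subshift.
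\begin{enumerate}
\item If \(0^\infty\notin Y\) or \(a\notin Y\), then every Lipschitz function
on \(Y\) extends to an element of \(C^\gamma\), with the norm multiplied by at
most a constant depending on \(Y\).
\item If \(Y\) is minimal, then \(\delta_Y(\nu)\leq C\int\rho_Y\,d\nu\) for all
\(\nu\in\M\).  When \(\min\pi Y\geq\kappa>0\), the constant \(C\) depends only
on \(\beta,\gamma,\kappa\).
\end{enumerate}
\end{lemma}

\begin{proof}
If \(x\) and \(y\) first differ at \(n\), then
\begin{equation}\label{eq:difference}
 \beta^{n+1}(\pi x-\pi y)=(x_n-y_n)+\pi(\sigma^{n+1}x)-\pi(\sigma^{n+1}y).
\end{equation}
In (1), the set \(\pi Y\) has diameter less than \(1\).  So for \(x,y\in Y\)
the right side is bounded away from zero, and
\(d(x,y)\leq C|\pi x-\pi y|^\gamma\) on \(Y\).  McShane's extension theorem
gives (1).

For (2), if \(Y=\{0^\infty\}\) then \(d(\cdot,Y)\leq\beta^\gamma\rho_Y\).
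Otherwise \(\min\pi Y\geq\kappa\) for some \(\kappa>0\).  Given \(x\notin Y\),
choose \(y\in Y\) with \(\pi y\) nearest to \(\pi x\), and let \(n\) be as
above.  The right side of \eqref{eq:difference} is at most \(-\kappa\) if
\(x_n<y_n\), and at least \(\pi(\sigma^{n+1}x)\) if \(x_n>y_n\).  Hence either
\(\rho_Y(x)\geq\theta^{n+1}(\kappa/2)^\gamma\), or
\(\pi(\sigma^{n+1}x)<\kappa/2\) and so
\(\rho_Y(\sigma^{n+1}x)\geq(\kappa/2)^\gamma\).  In both cases
\[
 d(x,Y)\leq\theta^n\leq\theta^{-1}(2/\kappa)^\gamma
 \sum_{j\geq0}\theta^j\rho_Y(\sigma^jx).
\]
Integrate against \(\nu\).
\end{proof}

Call a measure \emph{locked at} \(\varphi\) if it is the unique maximizing
measure of every function in a neighborhood of \(\varphi\) in \(C^\gamma\).

\begin{lemma}[Locking criterion]\label{lem:locking}
Let \(\mu\in\M\) be carried by a subshift \(Y\), and let \(f\) be Lipschitz on
\(X\).  Suppose there is \(C\) such that every Lipschitz function \(\psi\) on
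\(Y\) can be written on \(Y\) as
\begin{equation}\label{eq:cohomology}
 \psi=c+kf+v\circ\sigma-v,\qquad c,k\in\mathbb R,\qquad
 |k|+\Lip(v)\leq C\Lip(\psi).
\end{equation}
Put \(\Delta(\nu)=\int f\,d\mu-\int f\,d\nu\).  If \(\varphi\in C^\gamma\) and
\(\eta>0\) satisfy
\begin{equation}\label{eq:deficit}
 \int\varphi\,d\mu-\int\varphi\,d\nu\geq
 \eta\bigl(|\Delta(\nu)|+\delta_Y(\nu)\bigr)\qquad(\nu\in\M),
\end{equation}
then \(\mu\) is the unique maximizing measure of \(\varphi+\psi\) whenever
\(|\psi|_\gamma\) is small enough.  In particular, \(\mu\) is locked at
\(\varphi\).
\end{lemma}

\begin{proof}
Let \(\psi\) be Lipschitz on \(X\).  Apply \eqref{eq:cohomology} to its
restriction, and extend \(v\) to \(X\) with the same Lipschitz constant.  The
function \(\psi-c-kf-v\circ\sigma+v\) vanishes on \(Y\) and has Lipschitz
constant at most \(C'\Lip(\psi)\).  Its absolute value is therefore at most
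\(C'\Lip(\psi)\,d(\cdot,Y)\), and
\[
 \Bigl|\int\psi\,d\nu-\int\psi\,d\mu\Bigr|
 \leq C''\Lip(\psi)\bigl(|\Delta(\nu)|+\delta_Y(\nu)\bigr).
\]
It follows that \(|\Delta(\nu)|+\delta_Y(\nu)>0\) for \(\nu\neq\mu\).  Adding
\eqref{eq:deficit} proves the claim for \(|\psi|_\gamma<\eta/C''\).
\end{proof}

The case of a periodic orbit is well known \cite{YuanHunt,BochiZhang}.

\begin{corollary}[Periodic locking]\label{cor:periodic}
If the functions with a periodic maximizing measure are dense in \(C^\gamma\),
then \(T_\beta\) has TPO in \(C^\gamma\).
\end{corollary}

\begin{proof}
Suppose that the measure on a periodic orbit \(O\) maximizes \(\varphi\).  Every
function on the finite set \(O\) is its mean plus a coboundary, so
\eqref{eq:cohomology} holds with \(f=0\).  For any \(\eps>0\),
Lemma~\ref{lem:metrics}(2) gives \eqref{eq:deficit} for
\(\varphi-\eps\rho_O\).  Thus the periodic measure is locked at functions
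arbitrarily close to \(\varphi\).
\end{proof}

\section{Finite cores and the critical measure}\label{sec:cores}

\subsection{Failure of typical periodic optimization}

Fix \(B\) and \(\omega\) as in \eqref{eq:construction}, and let \(\Omega\) be
the orbit closure of \(s\).  We use the following standard facts
\cite[Chapter~2]{Lothaire}.  The shift \(\Omega\) is infinite, minimal, and
uniquely ergodic.  The digit \(1\) has frequency \(\omega\), and \(s\) is the
largest point of \(\Omega\).  Writing \(D_j(x)=x_0+\cdots+x_{j-1}\), the
sequences \(x(t)\) defined by
\[
 D_j(x(t))=\lfloor t+j\omega\rfloor\qquad(j\geq0,\ 0\leq t<1)
\]
form a dense subset of \(\Omega\).

We first verify \eqref{eq:cohomology} on \(\Omega\).  The proof sums a function
over the gaps of a Sturmian Cantor set, a device familiar from Bousch
\cite{Bousch}.

\begin{lemma}[Lipschitz functions on a Sturmian shift]\label{lem:sturmian}
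Give \(\Omega\) the metric \(\vartheta^{\min\{j:x_j\neq y_j\}}\), where
\(0<\vartheta<1\).  Every Lipschitz function \(\Psi\) on \(\Omega\) has the form
\[
 \Psi=c+kx_0+V\circ\sigma-V,\qquad |k|+\Lip(V)\leq C\Lip(\Psi),
\]
where \(C\) depends only on \(\vartheta\).
\end{lemma}

\begin{proof}
Put \(\ell=\Lip(\Psi)\), \(g(t)=\Psi(x(t))\), and \(t_j=1-\{j\omega\}\) for
\(j\geq1\).  The points \(t_j\) are distinct, and
\begin{equation}\label{eq:step}
 D_j(x(t))=\lfloor j\omega\rfloor+\one_{\{t\geq t_j\}}.
\end{equation}
So \(t_1,\ldots,t_n\) cut \([0,1)\) into \(n+1\) half-open intervals, and the
first \(n\) digits of \(x(t)\) are constant on each.  The oscillation of \(g\)
on each interval is at most \(\ell\vartheta^n\).  Hence \(g\) has left limits,
and its jump \(c_j=g(t_j)-g(t_j-)\) satisfies \(|c_j|\leq\ell\vartheta^{j-1}\).
Adding the increments of \(g\) over the intervals from \(0\) to \(t\) gives
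\[
 \Bigl|g(t)-g(0)-\sum_{j=1}^nc_j\one_{\{t\geq t_j\}}\Bigr|
 \leq(n+1)\ell\vartheta^n.
\]
Let \(n\to\infty\).  By \eqref{eq:step} and density, there is a constant \(c\)
such that
\[
 \Psi=c+\sum_{j\geq1}c_jD_j\qquad\text{on }\Omega.
\]

Next, \(D_j=jx_0+V_j\circ\sigma-V_j\) with \(V_j=\sum_{i<j}D_i\).  Take
\(k=\sum_jjc_j\) and \(V=\sum_jc_jV_j\).  Then
\(|k|\leq\ell/(1-\vartheta)^2\).  If \(x\) and \(y\) share their first \(n\)
digits, then
\[
 |V(x)-V(y)|\leq\ell\sum_{j>n}\vartheta^{j-1}(j-n)^2\leq C\ell\vartheta^n.
 \qedhere
\]
\end{proof}

Consider any sequence that begins with a concatenation of the blocks \(B\) and
\(0^p\).  Dominance gives the following property.

\medskip\noindent
(\(*\))\ \emph{The word read from a non-initial position of a block to the end
of that block is strictly smaller than the prefix of \(B\) of the same length.
In particular, no occurrence of \(B\) starts at such a position.}
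\medskip

Put \(a=\tau(s)\), which begins with \(B\).  By (\(*\)), \(\sigma^ia<a\) when
\(p\nmid i\).  Since \(\tau\) preserves order,
\(\sigma^{jp}a=\tau(\sigma^js)\leq a\).  Parry's theorem now gives the base
\(\beta=\beta(B,\omega)\).  The set
\[
 Z=\bigcup_{0\leq i<p}\sigma^i\tau(\Omega)
\]
is a factor of the tower of height \(p\) over \(\Omega\).  It is therefore
minimal and uniquely ergodic, and it equals \(Z_\beta\).  It is infinite because
\(\tau\) is injective.  Let \(\mu\) be its invariant measure and put
\(f=\one_{[B]}\).  By (\(*\)), \(\int f\,d\mu=\omega/p\).

\begin{lemma}[Cohomology on \(Z\)]\label{lem:tower}
Condition \eqref{eq:cohomology} holds for \(Y=Z\) and \(f=\one_{[B]}\).
\end{lemma}

\begin{proof}
In \(z\in Z\), the word \(B\) occurs with bounded gaps.  By (\(*\)), all its
occurrences lie in one residue class \(j(z)\in\{0,\ldots,p-1\}\) modulo \(p\).
So \(j\) is locally constant, \(\sigma^{j(z)}z\in\tau(\Omega)\), and \(j=0\)
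exactly on \(\tau(\Omega)\).  With \(\vartheta=\theta^p\), the map \(\tau\) is
an isometry on \(\Omega\).

Apply Lemma~\ref{lem:sturmian} to \(\Psi=(S_p\psi)\circ\tau\), normalizing \(V\)
to vanish somewhere, and put \(\chi=\psi-c/p-kf\).  Since
\((S_pf)\circ\tau=x_0\), we have \((S_p\chi)\circ\tau=V\circ\sigma-V\).  Define
\[
 v(z)=V\bigl(\tau^{-1}\sigma^{j(z)}z\bigr)-S_{j(z)}\chi(z).
\]
If \(j(z)>0\), then \(j(\sigma z)=j(z)-1\) and \(v(\sigma z)-v(z)=\chi(z)\).  If
\(z=\tau(x)\), then \(j(\sigma z)=p-1\) and
\[
 v(\sigma z)=V(\sigma x)-S_{p-1}\chi(\sigma z)=V(x)+\chi(z)=v(z)+\chi(z).
\]
Thus \(\chi=v\circ\sigma-v\).  In particular \(\chi\) has mean zero, so
\(\|\chi\|_\infty\leq\Lip(\chi)\leq C\Lip(\psi)\).  On each of the finitely many
clopen level sets of \(j\), both \(|v|\) and the Lipschitz constant of \(v\) are
at most \(C'\Lip(\psi)\).  This gives the required bound on \(\Lip(v)\).
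\end{proof}

The next lemma is where the constraint defining \(X\) enters.  We cut each orbit
into blocks whose normalized weights are negative.  For \(B=1\), these blocks
are exactly the generators.

\begin{lemma}[Normalized block weights]\label{lem:weights}
There is \(C\) such that
\[
 \int f\,d\nu-\frac\omega p\leq C\delta_Z(\nu)\qquad(\nu\in\M).
\]
\end{lemma}

\begin{proof}
Let \(r\) be the length of the longest run of zeros in \(s\), and put
\(N=(r+2)p\).  Let \(e(x)=1\) if \(x_{[0,N)}\) is not a word of \(Z\), and
\(e(x)=0\) otherwise.  Then \(e\leq\theta^{-N}d(\cdot,Z)\).  Put
\(\chi=f-\omega/p-e\).  We claim that every \(x\in X\setminus\{a\}\) admits
\(n\geq1\) with \(S_n\chi(x)<0\).

If \(x\notin[B]\), take \(n=1\).  Otherwise let \(k\geq1\) be maximal such that
\(x\) begins with \(\tau(s_{[0,k)})\), and let \(u\) be the next \(p\) digits of
\(x\).  Since \(x\leq a\), we have \(u<\tau(s_k)\).  Hence \(s_k=1\) and
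\(u<B\).  By (\(*\)), the number of occurrences of \(B\) that start in
\([0,kp)\) is
\[
 D_k(s)=\lceil k\omega\rceil=\lceil(k+1)\omega\rceil-1
 =\lfloor(k+1)\omega\rfloor.
\]
If \(u=0^p\), take \(n=(k+1)p\).  No occurrence of \(B\) starts inside \(u\), so
\[
 S_n\chi(x)\leq-\{(k+1)\omega\}<0.
\]
If \(u\neq0^p\), take \(n=kp\).  Let \(i<k\) be maximal with \(s_i=1\).  The
word \(x_{[ip,(k+1)p)}\) has length at most \(N\) and begins with \(B\).  It
ends with the aligned block \(u\), which is neither \(B\) nor \(0^p\).  By
(\(*\)) it is not a word of \(Z\), so \(e(\sigma^{ip}x)=1\) and
\[
 S_n\chi(x)\leq\lceil k\omega\rceil-k\omega-1<0.
\]
This proves the claim.

If the orbit of \(x\) avoids \(a\), repeated use of the claim gives
\(\liminf_nS_n\chi(x)/n\leq0\).  If it meets \(a\), then \(S_n\chi(x)/n\to0\).
By the ergodic theorem, \(\int\chi\,d\nu\leq0\) for every \(\nu\in\M\).
\end{proof}

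\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Since \(0^\infty\notin Z\), Lemma~\ref{lem:metrics}(1) gives \(F\in C^\gamma\)
with \(F=f\) on \(Z\).  Both functions are Lipschitz on \(X\), so
\(|F-f|\leq C_1d(\cdot,Z)\).  Lemma~\ref{lem:weights} gives
\(\Delta\geq-C_2\delta_Z\), and therefore
\(\Delta\geq|\Delta|-2C_2\delta_Z\).  By Lemma~\ref{lem:metrics}(2),
\(\delta_Z(\nu)\leq C_3\int\rho_Z\,d\nu\).  Put
\[
 \varphi=F-C_3(C_1+2C_2+1)\rho_Z.
\]
For every \(\nu\in\M\),
\[
 \int\varphi\,d\mu-\int\varphi\,d\nu
 \geq\Delta(\nu)-C_1\delta_Z(\nu)+(C_1+2C_2+1)\delta_Z(\nu)
 \geq|\Delta(\nu)|+\delta_Z(\nu).
\]
By Lemmas~\ref{lem:tower} and~\ref{lem:locking}, \(\mu\) is locked at
\(\varphi\).  It is not periodic, because \(Z\) is infinite and minimal.
\end{proof}

\subsection{The only obstruction}

Now let \(\beta>1\) be arbitrary, and write \(Z=Z_\beta\).  We use Contreras's
theorem \cite{Contreras} in the following form: on a one-sided subshift of
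finite type with the metric \(d\), the functions with a periodic maximizing
measure are dense in the Lipschitz norm.  Define
\[
 \Acal_m=\{\varphi\in C^\gamma:Q(\varphi)=Q_m(\varphi)\}.
\]
If \(Z\) is minimal, let \(\Acal_*\) be the set of \(\varphi\in C^\gamma\) for
which every invariant measure on \(Z\) is maximizing.  Otherwise put
\(\Acal_*=\varnothing\).  All these sets are closed.

\begin{proposition}[Reduction to the critical orbit]\label{prop:reduction}
If TPO fails in \(C^\gamma\), then \(Z\) is infinite and minimal, and
\(\Acal_*\) has nonempty interior.
\end{proposition}

\begin{proof}
Given \(\varphi\), choose a minimal subset \(Y\) of the support of a maximizing
measure.  By Lemma~\ref{lem:exhaustion}, all invariant measures on \(Y\) are
maximizing.  If \(a\notin Y\), then \(Y\) omits some word \(a_{[0,m)}\), so
\(Y\subset X_m\) and \(\varphi\in\Acal_m\).  If \(a\in Y\), then \(Y=Z\) and
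\(\varphi\in\Acal_*\).  These countably many closed sets thus cover
\(C^\gamma\).  By Baire's theorem, the union of their interiors is dense.

Let \(\varphi\) be interior to \(\Acal_m\).  Contreras's theorem gives an
arbitrarily small Lipschitz function \(\psi\) on \(X_m\) such that a periodic
measure attains \(Q_m(\varphi+\psi)\).  Since \(a\notin X_m\),
Lemma~\ref{lem:metrics}(1) extends \(\psi\) to a small element of
\(C^\gamma\).  Then \(\varphi+\psi\in\Acal_m\), so this periodic measure is
maximizing on \(X\).

If \(Z\) is finite, every member of \(\Acal_*\) also has a periodic maximizing
measure.  So Corollary~\ref{cor:periodic} yields TPO unless \(Z\) is infinite
and \(\Acal_*\) has an interior point.
\end{proof}

To prove zero entropy we induce on generator boundaries.  For an invariant
measure \(\mu\), let \(\widehat\mu\) be its natural extension to two-sided
sequences, and write \(x^+=x_0x_1\cdots\).  Put
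\[
 E=\{x:x_{[-n,0)}\neq a_{[0,n)}\text{ for every }n\geq1\}.
\]
If \(\sigma^nx\in E\), then \(x_{[0,n)}\) has no nonempty suffix that is a
prefix of \(a\), so it is a concatenation of generators.  The first assertion
below goes back to Hofbauer \cite{Hofbauer}.

\begin{lemma}[Induction on generator boundaries]\label{lem:induction}
Let \(\varphi\) be Lipschitz with \(Q(\varphi)=0\), and let \(\mu\) be an
ergodic maximizing measure of entropy \(h>0\).  Then \(\widehat\mu(E)>0\).
Moreover, there is a Lipschitz function \(u\) on \(X\) such that, for
\(\widehat\mu\)-almost every \(x\in E\),
\begin{equation}\label{eq:calibrated}
 S_n\varphi(x^+)=u(\sigma^nx^+)-u(x^+)
 \qquad\text{whenever }n\geq1\text{ and }\sigma^nx\in E.
\end{equation}
\end{lemma}

\begin{proof}
Let \(A_n=\{x:x_{[-n,0)}=a_{[0,n)}\}\).  Apply the Shannon--McMillan--Breiman
theorem to the inverse shift.  For almost every \(x\) and all large \(n\), it
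shows that \(x\in A_n\) implies \(\widehat\mu(A_n)\leq e^{-hn/2}\).  By the
Borel--Cantelli lemma, almost every \(x\) lies in only finitely many \(A_n\).

Let \(\ell\geq0\) be maximal with \(x\in A_\ell\).  Suppose that
\(\sigma^{-\ell}x\notin E\).  Then \(x_{[-k-\ell,0)}=a_{[0,k)}a_{[0,\ell)}\)
for some \(k\geq1\).  Admissibility of this word gives
\(a_{[0,\ell)}\leq a_{[k,k+\ell)}\), and \(\sigma^ka\leq a\) gives the reverse
inequality.  Hence \(x\in A_{k+\ell}\), a contradiction.  Almost every orbit
therefore meets \(E\), and \(\widehat\mu(E)>0\).

Define \(u(y)=\sup_wS_{|w|}\varphi(wy)\), where \(w\) runs over the finite
concatenations of generators, including the empty one.  This is bounded by
Lemma~\ref{lem:exhaustion}.  Each function in the supremum is defined on all of
\(X\) and has Lipschitz constant at most \(\Lip(\varphi)/(1-\theta)\), so \(u\)
is Lipschitz.  For every such \(w\) we have
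\(u(y)\geq u(wy)+S_{|w|}\varphi(wy)\).  If \(r\) is the first return time to
\(E\), it follows that
\[
 u(\sigma^rx^+)-u(x^+)-S_r\varphi(x^+)\geq0\qquad\text{on }E.
\]
By Kac's formula, the integral of the left side over \(E\) is
\(-\int\varphi\,d\mu=0\).  So equality holds almost everywhere, and summing over
successive returns gives \eqref{eq:calibrated}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
By Proposition~\ref{prop:reduction}, \(Z\) is infinite and minimal, and
\(\Acal_*\) contains a closed ball with some center \(\varphi\) and radius
\(\eps>0\).  Subtract a constant so that \(Q(\varphi)=0\).

Any two invariant measures on \(Z\) agree on this ball, hence on all of
\(C^\gamma\).  So \(Z\) has a unique invariant measure \(\mu\).  Comparing
\(\mu\) with \(\nu\) for the function \(\varphi-\eps\psi/\|\psi\|\) gives
\begin{equation}\label{eq:corner}
 \int\psi\,d\mu-\int\psi\,d\nu\leq-\frac{\|\psi\|}\eps\int\varphi\,d\nu
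 \qquad(\psi\in C^\gamma,\ \nu\in\M).
\end{equation}
In particular, \(\mu\) is the only maximizing measure of \(\varphi\).  The same
argument applies at every interior point of \(\Acal_*\), which proves (1).

The support of \(\mu\) is \(Z\).  Applying Lemma~\ref{lem:exhaustion} to
\(\varphi\) and to \(\varphi+\eps\psi/\|\psi\|\) shows that
\(S_n\psi-n\int\psi\,d\mu\) is bounded on \(Z\) for each \(\psi\in C^\gamma\).
By Lemma~\ref{lem:metrics}(1), we may take \(\psi=\one_{[w]}\) on \(Z\).  This
proves (2).

For (3), by the variational principle it suffices to show that \(\mu\) has
entropy \(h=0\).  Suppose that \(h>0\), and fix \(0<\eta<h\).  Below, constants
may depend on \(\eta\) but not on \(L\).  Let \(E'\) be the set of \(x\in E\)
that satisfy \eqref{eq:calibrated} and have \(x^+\in Z\).  It has positive
measure by Lemma~\ref{lem:induction}.

By the Shannon--McMillan--Breiman theorem, for every large \(L\) there is a word
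\(w\) of length \(L\) with \(\widehat\mu(E'\cap[w])\geq e^{-(h+\eta)L}\).  The
pigeonhole principle then gives \(x\) and \(n\) such that
\[
 x,\ \sigma^nx\in E'\cap[w],\qquad 1\leq n\leq e^{(h+\eta)L}.
\]
The word \(x_{[0,n)}\) is a concatenation of generators.  Thus
\(y=(x_{[0,n)})^\infty\) is a periodic point of a finite core.  Let \(O\) be its
orbit and \(\mu_O\) the invariant measure on \(O\).

The points \(y\) and \(x^+\) share their first \(n+L\) digits, and
\(d(x^+,\sigma^nx^+)\leq\theta^L\).  Hence \eqref{eq:calibrated} gives
\(S_n\varphi(y)\geq-C\theta^L\), that is,
\[
 -\int\varphi\,d\mu_O\leq C\theta^L/n.
\]
Each point of \(\pi O\) is within \(\beta^{-L}\) of \(\pi Z\), so
\(\min\pi O\geq\frac12\min\pi Z>0\) for large \(L\).  Now use
Lemma~\ref{lem:metrics}(2), and then \eqref{eq:corner} with \(\psi=\rho_O\) and
\(\nu=\mu_O\).  We obtain\begin{equation}\label{eq:upper}
 \delta_O(\mu)\leq C'\theta^L/n.
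\end{equation}

On the other hand, the Shannon--McMillan--Breiman theorem gives \(m_0\) with the
following property.  For \(m\geq m_0\), any family of at most
\(e^{(h-\eta)m}\) cylinders of length \(m\) has total \(\mu\)-measure at most
\(1/2\).  Take \(m=\max\{m_0,\lceil\log n/(h-\eta)\rceil\}\).  The orbit \(O\)
meets at most \(n\) cylinders of length \(m\), so
\begin{equation}\label{eq:lower}
 \delta_O(\mu)\geq\tfrac12\theta^m\geq c\,\theta^{\log n/(h-\eta)}
\end{equation}
for some \(c>0\).  Put \(\lambda=\log(1/\theta)\).  Combining \eqref{eq:upper}
and \eqref{eq:lower},
\[
 \lambda L\leq\Bigl(\frac\lambda{h-\eta}-1\Bigr)\log n+C''
 \leq\Bigl(\frac\lambda{h-\eta}-1\Bigr)^{\!+}(h+\eta)L+C''.
\]
Divide by \(L\), let \(L\to\infty\), and then let \(\eta\to0\).  This gives
\(\lambda\leq(\lambda-h)^+\), which is impossible because \(\lambda,h>0\).
\end{proof}

\section{Exceptional bases and consequences}\label{sec:consequences}

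\subsection{Size of the exceptional set}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Suppose that the expansions of \(1\) in two bases \(\beta<\beta'\) share their
first \(n\geq2\) digits.  The function \(P(t)=\sum_{j<n}a_jt^{-j-1}\) satisfies
\(P(\beta)\leq1\) and \(P(\beta')\geq1-(\beta')^{-n}\).  Since \(a_0\geq1\), it
also satisfies \(P(\beta)-P(\beta')\geq1/\beta-1/\beta'\).  Hence
\begin{equation}\label{eq:parameters}
 \beta'-\beta\leq(\beta')^{2-n}.
\end{equation}

Fix \(\beta_0>1\).  Let \(t\) be a prefix of length \(q\geq2\) of the expansion
of \(1\) in base \(\beta_0\), ending in a nonzero digit.  There are arbitrarily
long such prefixes.  We check that \(B=t0^q\) is dominant.  A suffix consisting
of zeros is smaller than the corresponding prefix because \(t_0\geq1\).  For
\(0<i<q\) we have \(t_{[i,q)}\leq t_{[0,q-i)}\).  If equality holds, the suffix
continues with zeros, while the prefix still contains the nonzero digit
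\(t_{q-1}\).  So the suffix is strictly smaller in every case.

Distinct values of \(\omega\) give distinct bases \(\beta(B,\omega)\).  By
\eqref{eq:parameters}, they all lie within \(\beta_0^{2-q}\) of \(\beta_0\).
The first assertion now follows from Theorem~\ref{thm:failure}.

For the second, fix \(1<\beta_1<\beta_2\) and \(\eps>0\).  Suppose that TPO
fails at \(\beta\in[\beta_1,\beta_2]\) for some \(\gamma\).  By
Theorem~\ref{thm:obstruction}(3), there is \(k\) such that the set \(W\) of
words of length \(k\) in \(Z_\beta\) has at most \(e^{\eps k}\) elements.  The
expansion of \(1\) is a concatenation of words from \(W\).

There are only countably many pairs \((k,W)\).  For each one,
\eqref{eq:parameters} covers the corresponding bases by \(e^{\eps kj}\) sets of
diameter at most \(\beta_1^{2-kj}\), for every \(j\geq2\).  So the exceptional
bases in \([\beta_1,\beta_2]\) have Hausdorff dimension at most
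\(\eps/\log\beta_1\).  Let \(\eps\to0\), and exhaust \((1,\infty)\) by countably
many such intervals.
\end{proof}

\subsection{Perturbations of the identity}

\begin{proof}[Proof of Corollary~\ref{cor:identity}]
Here \(a=s\), \(Z=\Omega\), \(f(x)=x_0\), and
\(\Delta(\nu)=\omega-\int x_0\,d\nu\).  Integrating
\(\beta\pi=x_0+\pi\circ\sigma\) gives
\[
 \int\mathrm{id}\,d\mu-\int\mathrm{id}\,d\nu=\frac{\Delta(\nu)}{\beta-1}.
\]
By Lemmas~\ref{lem:tower} and~\ref{lem:locking}, it suffices to prove that
\(\Delta\geq0\) and \(\delta_\Omega\leq C\Delta\).

A generator of length \(n\) has digit sum \(\lfloor n\omega\rfloor\), and the
prefix of \(a\) of length \(n\) has digit sum \(\lceil n\omega\rceil\).  Every
word of \(X\) is a concatenation of generators followed by such a prefix.  Thus
\(D_k<k\omega+1\) on \(X\).  Put
\[
 H=\sup_{n\geq0}(D_n-n\omega)\in[0,1],
 \qquad
 \xi=H-H\circ\sigma-(x_0-\omega)\geq0.
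\]
Then \(\Delta(\nu)=\int\xi\,d\nu\geq0\) and \(S_k\xi\geq k\omega-D_k-1\).  In
particular, \(S_k\xi\geq\{k\omega\}\) on the set
\(U_k=\{D_k<\lfloor k\omega\rfloor\}\).  Markov's inequality gives
\begin{equation}\label{eq:markov}
 \nu(U_k)\leq\frac{k\Delta(\nu)}{\{k\omega\}}.
\end{equation}

Suppose that \(\sigma^ix\notin U_k\) whenever \(i+k\leq n\).  Then the numbers
\(D_j(x)-j\omega\), \(0\leq j\leq n\), differ pairwise by less than \(1\).  Their
maximum \(t\) lies in \([0,1)\) and satisfies
\(D_j(x)=\lfloor t+j\omega\rfloor\) for \(j\leq n\).  So \(x\) and \(x(t)\)
share their first \(n\) digits, and \(d(x,\Omega)\leq\theta^n\).  Taking \(n\)
as large as possible, we find
\[
 d(x,\Omega)\leq\sum_{i\geq0}\sum_{k\geq1}\theta^{i+k-1}\one_{U_k}(\sigma^ix).
\]
Integrating and using \eqref{eq:markov},
\[
 \delta_\Omega(\nu)\leq\frac{\Delta(\nu)}{1-\theta}
 \sum_{k\geq1}\frac{k\theta^{k-1}}{\{k\omega\}}.
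\]
The series converges by the hypothesis on \(\omega\).
\end{proof}

\begin{remark}
The interval enters the proofs of the two theorems only through
Lemma~\ref{lem:metrics}.  Both theorems and Corollary~\ref{cor:size} therefore
also hold for Lipschitz functions on the \(\beta\)-shift, with any
\(\theta\in(0,1)\).  One uses \(d(\cdot,Y)\) in place of \(\rho_Y\).
\end{remark}

\end{document}
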